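\documentclass[11pt,a4paper,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bm}{\mathbf{B}_{-}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{T}{Theorem}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Def}{Definition}

\begin{document}

\title{Non-Openness of Nefness for Integral Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that nefness of an integral cycle class is not an open condition in
smooth families of complex projective $n$-folds, in any codimension $k$ with
$2\le k\le n-2$. For line bundles we show that movability is not open, and
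that $q$-nefness is not open for any $q\ge 1$. Whether ordinary nefness of a
line bundle is open is not decided here.

\emph{Classification:} 14C20, 14C25, 14J26, 14J28
\end{abstract}

\section*{Introduction}

Let $\mathcal{X}\to T$ be a smooth projective family of $n$-folds over a
smooth complex curve, and let $\Gamma$ be a cycle of codimension $k$ on
$\mathcal{X}$. Its class $\Gamma_t$ on a fibre $X_t$ is \emph{nef} if
$\Gamma_t\cdot V\ge0$ for every $k$-dimensional subvariety $V\subset X_t$,
cf.\ \cite{DELV}. If one $\Gamma_t$ is nef, then so are all but countably
many, since there are only countably many families of subvarieties. The
openness problem asks whether the exceptional set has to be finite.

For divisors this problem is discussed in \cite{Mor} and \cite{Laz}, 1.4.
Openness holds for the canonical class (\cite{LLR}). It fails in positive and
in mixed characteristic (\cite{La1}, \cite{La2}). Over $\CC$, Lesieutre
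\cite{Les} found an $\RR$-divisor for which it fails, and Pan and Shen
\cite{PS} deduced that volumes can jump on a Zariski dense set. Lesieutre's
class is irrational. We know of no earlier complex counterexample with an
integral class, in any codimension.

Our examples of cycles come from a single class which detects all the
negative curves of a surface. For a surface $S$ let $\Delta\subset S\times S$
be the diagonal, and put $F_1=\{\mathrm{pt}\}\times S$ and
$F_2=S\times\{\mathrm{pt}\}$.

\begin{T}
Let $S$ be a smooth complex projective surface with $b_1(S)=0$. Let
$c\ge\frac12b_2(S)-1$ and $\Gamma=\Delta+c(F_1+F_2)$. An irreducible surface
$V\subset S\times S$ has $\Gamma\cdot V<0$ if and only if $V=C\times C$ for a
curve $C$ with $C^2<0$.
\end{T}

In a pencil of quartic surfaces, negative curves appear on a countable dense
set of fibres. This settles the problem in all intermediate codimensions.

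\begin{T}
Let $2\le k\le n-2$. There are a smooth projective family of $n$-folds over a
curve $T$ and an effective integral cycle $\Gamma$ of codimension $k$ on it,
such that the set of $t$ for which $\Gamma_t$ is not nef is countable and
dense in the classical topology.
\end{T}

Now let $L$ be a line bundle. Its diminished base locus $\Bm(L)$ is the union
of the stable base loci of $L+A$, where $A$ runs through the ample
$\mathbb{Q}$-divisors (\cite{ELMNP}). It is empty exactly when $L$ is nef. One
calls $L$ \emph{movable}, or nef in codimension one, if it lies in the closed
cone spanned by the line bundles whose base locus has codimension at least
two.

\begin{T}
Let $r\ge2$. There are a smooth projective family of rational varieties of
dimension $2r+3$ over a curve $T$ and a line bundle $L$ on it with the
following properties. For all but countably many $t$, the bundle $L_t$ is
movable and $\Bm(L_t)$ is closed of codimension $r$. For infinitely many $t$,
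the bundle $L_t$ is not movable and $\Bm(L_t)$ contains a divisor.
\end{T}

There is also a cohomological weakening of nefness. A line bundle $M$ is
\emph{$q$-ample} if, for each coherent sheaf $\mathcal{F}$, the groups
$H^i(\mathcal{F}\otimes M^m)$ vanish for $i>q$ and $m\gg0$. This is a Zariski
open condition by \cite{Tot}. Call $L$ \emph{$q$-nef} if $L^k\otimes A$ is
$q$-ample for all $k\ge1$ and all ample $A$. For $q=0$ this is nefness.

\begin{T}
Let $q\ge1$. There are a smooth projective family of rational varieties of
dimension $q+4$ over a curve $T$ and a line bundle $L$ on it, such that the
set of $t$ for which $L_t$ is not $q$-nef is countably infinite.
\end{T}

These theorems fall short of the original question for nef line bundles. The
codimensions $k=1$ and $k=n-1$ remain open, and the line bundles in Theorems 3
and 4 are not nef on any fibre.

\section{The Corrected Diagonal}

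Let $S$ be a smooth complex projective surface with $b_1(S)=0$, and put
$b=b_2(S)$. The diagonal cannot be nef if $S$ has a negative curve, and it
may fail to be nef even if there is none; see Lehmann and Ottem \cite{LO}. We
show that adding a fixed multiple of $F_1+F_2$ removes the second obstruction
and keeps the first. As in the inequality of Castelnuovo and Severi for
curves, the tool for bounding the trace of a correspondence is the Hodge index
theorem.

\subsection{The Trace of a Correspondence}

Let $V\subset S\times S$ be an irreducible surface. Choose a resolution
$\widetilde V\to V$ and let $f,g:\widetilde V\to S$ be the two projections.
Their degrees are $d_1=F_1\cdot V$ and $d_2=F_2\cdot V$. Denote by $u=f_*g^*$
the induced endomorphism of $H^2(S,\RR)$. Since $S$ has no odd cohomology, the
Lefschetz formula reads
\begin{equation}\label{lef}
\Delta\cdot V=d_1+d_2+\tr u .
\end{equation}

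\begin{Lem}\label{dominant}
If $d_1>0$ and $d_2>0$, then $\tr u\ge-\frac b2(d_1+d_2)$.
\end{Lem}

\begin{proof}
Consider $\varphi=f^*+g^*:H^2(S,\RR)\to H^2(\widetilde V,\RR)$. Its adjoint
for the intersection forms is $\varphi^\dagger=f_*+g_*$, and
$\varphi^\dagger\varphi=(d_1+d_2)\,\mathrm{id}+u+u^\dagger$. Hence
$$\tr(\varphi^\dagger\varphi)=b(d_1+d_2)+2\tr u,$$
and we have to show that this number is non-negative. For any orthogonal basis
$(e)$ of $H^2(S,\RR)$ it equals $\sum_e\varphi(e)^2/e^2$. We choose the basis
compatibly with the Hodge decomposition.

On the real part of $H^{2,0}\oplus H^{0,2}$ the intersection form is positive
definite, on $S$ as well as on $\widetilde V$. So the basis vectors in this
part contribute non-negative terms.

For $H^{1,1}(S,\RR)$ take an orthogonal basis $h,e_1,\dots,e_s$ with $h$
ample, $h^2=1$ and $e_i^2=-1$. The class $\eta=\varphi(h)$ is nef and
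$\eta^2>0$. Put $w=\varphi^\dagger(\eta)$. Both $f$ and $g$ are surjective, so
for a curve $C\subset S$ the divisors $f^*C$ and $g^*C$ are effective, and
$$w\cdot C=\eta\cdot(f^*C+g^*C)\ge0 .$$
Thus $w$ is a nef $\RR$-divisor class, and $w^2\ge0$. We have
$w\cdot h=\eta^2$, and the Hodge index theorem on $\widetilde V$ gives
$$\varphi(e_i)^2\le\frac{(\varphi(e_i)\cdot\eta)^2}{\eta^2}
=\frac{(w\cdot e_i)^2}{\eta^2}.$$
The contribution of $H^{1,1}$ is therefore
$$\varphi(h)^2-\sum_i\varphi(e_i)^2\ \ge\
\frac{(w\cdot h)^2-\sum_i(w\cdot e_i)^2}{\eta^2}
=\frac{w^2}{\eta^2}\ \ge\ 0 .$$
\end{proof}

\begin{Lem}\label{half}
If exactly one of $d_1,d_2$ vanishes, then $\tr u\ge0$.
\end{Lem}

\begin{proof}
Exchanging the factors replaces $u$ by its adjoint, so we may assume $d_1>0$
and $d_2=0$. If $g$ is constant, then $u=0$. Otherwise its image is a curve
$C$, and $g$ factors through the normalisation of $C$. Let $\Phi$ be the class
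of a fibre of this factorisation. Then $g^*y=(y\cdot C)\,\Phi$ for every
$y\in H^2(S,\RR)$. So $u(y)=(y\cdot C)f_*\Phi$ and
$\tr u=C\cdot f_*\Phi=f^*C\cdot\Phi$. This is non-negative, because $f^*C$ is
effective and $\Phi$ is nef.
\end{proof}

\subsection{Detection of the Negative Curves}

\begin{Thm}\label{criterion}
Let $c\ge\frac b2-1$ and $\Gamma=\Delta+c(F_1+F_2)$. Then $\Gamma\cdot V<0$ if
and only if $V=C\times C$ for a curve $C$ with $C^2<0$. In particular,
$\Gamma$ is nef if and only if $S$ contains no negative curve.
\end{Thm}

\begin{proof}
Suppose $d_1+d_2>0$. By \eqref{lef} and the two lemmas,
$$\Gamma\cdot V=(c+1)(d_1+d_2)+\tr u\ \ge\
\Bigl(c+1-\frac b2\Bigr)(d_1+d_2)\ \ge\ 0 .$$
If $d_1=d_2=0$, both projections of $V$ have dimension at most one. Then
$V=C\times C'$ with irreducible curves $C$ and $C'$, and
$\Gamma\cdot V=C\cdot C'$. This is negative exactly when $C=C'$ and $C^2<0$.
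\end{proof}

\begin{Rmk}
For a K3 surface we may take $c=10$, and this is close to optimal. On a very
general double plane branched along a sextic, the graph $V$ of the covering
involution has $d_1=d_2=1$ and $\Delta\cdot V=-18$. So no constant $c<9$ works
for all K3 surfaces.
\end{Rmk}

\section{Cycles in a Pencil of Quartics}

Let $(S_t)_{t\in T}$ be the smooth members of a Lefschetz pencil of quartic
surfaces in $\PP^3$. On the universal cover $\widetilde T$ we identify all the
lattices $H^2(S_t,\ZZ)$ with one lattice $\Lambda$, which is even and
unimodular of signature $(3,19)$. Let $h\in\Lambda$ be the hyperplane class.
Locally on $\widetilde T$ let $\omega_t\in\Lambda_\CC$ be a holomorphic
generator of $H^{2,0}(S_t)$.

\subsection{The Fibres with a Negative Curve}

The following is a variant of the classical density theorem for the
Noether--Lefschetz locus (cf.\ \cite{Voi}, 5.3). We need the new algebraic
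class to have square $-2$.

\begin{Prop}\label{dense}
The set $\Sigma$ of those $t\in T$ for which $S_t$ contains a negative curve
is countable and dense in the classical topology.
\end{Prop}

\begin{proof}
The vanishing cycles span $h^\perp$ over $\mathbb{Q}$ and are conjugate up to
sign. By the Picard--Lefschetz formula the monodromy therefore acts
irreducibly on $h^\perp\otimes\RR$ (\cite{Voi}, 3.2). The real primitive
classes that are orthogonal to all $\omega_t$ form a proper invariant
subspace, which must be zero. So we have:
\begin{itemize}
\item[$(*)$] if $\xi\in\Lambda_\RR$ is not a multiple of $h$, then the
holomorphic function $t\mapsto\xi\cdot\omega_t$ has isolated zeros.
\end{itemize}
Applying $(*)$ to the elements of $\Lambda$, we see that $S_t$ has Picard
number one for all but countably many $t$. Hence $\Sigma$ is countable.

Call $\delta\in\Lambda$ a root if $\delta^2=-2$. We claim that every isotropic
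line in $\Lambda_\RR$ is a limit of lines spanned by roots. The quadric of
isotropic lines is smooth and has a rational point, so its rational points are
dense among its real points. It is thus enough to treat the line through a
primitive isotropic vector $e\in\Lambda$. Such an $e$ lies in a hyperbolic
plane. The orthogonal complement of this plane is even, unimodular and
indefinite, so it contains a root $\delta$. The vectors $\delta+me$,
$m\in\ZZ$, are roots, and their lines converge to $\RR e$. This proves the
claim.

Now fix $t_0$ and choose $\xi\ne0$ in $H^{1,1}(S_{t_0},\RR)$ with $\xi^2=0$.
By $(*)$ the function $\xi\cdot\omega_t$ has an isolated zero at $t_0$. By the
claim and Hurwitz's theorem, every neighbourhood of $t_0$ contains a point $t$
with $\delta\cdot\omega_t=0$ for some root $\delta$. Then $\delta$ is a
divisor class on $S_t$, and $\delta$ or $-\delta$ is effective by
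Riemann--Roch. An effective divisor with negative square has a component with
negative square. So $t\in\Sigma$.
\end{proof}

\subsection{The Cycles}

\begin{Thm}\label{cycles}
Let $2\le k\le n-2$. On the family $S_t\times S_t\times\PP^{n-4}$ there is an
effective integral cycle of codimension $k$ whose class on the fibre over $t$
is nef if and only if $t\notin\Sigma$.
\end{Thm}

\begin{proof}
A base point of the pencil gives a section of the family $(S_t)$. With it,
$$\Gamma_t=\Delta+10(F_1+F_2)$$
is a family of effective cycles on $S_t\times S_t$. By Theorem
\ref{criterion}, the class $\Gamma_t$ is nef if and only if $t\notin\Sigma$.

Let $\Pi\subset\PP^{n-4}$ be a linear subspace of codimension $k-2$. We take
the cycle $\Gamma_t\times\Pi$. Its class is
$\mathrm{pr}^*\Gamma_t\cdot\zeta^{k-2}$, where $\mathrm{pr}$ is the projection
to $S_t\times S_t$ and $\zeta$ is the hyperplane class of $\PP^{n-4}$. For a
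$k$-dimensional subvariety $W$ we get
$$(\Gamma_t\times\Pi)\cdot W=\Gamma_t\cdot\mathrm{pr}_*(\zeta^{k-2}\cdot W).$$
Since $\zeta$ is base point free, $\zeta^{k-2}\cdot W$ is the class of an
effective cycle. So the product is non-negative if $t\notin\Sigma$. If
$t\in\Sigma$, let $C\subset S_t$ be a negative curve and take
$W=C\times C\times\PP^{k-2}$. Then the product is $C^2<0$.
\end{proof}

Together with Proposition \ref{dense} this proves Theorem 2.

\section{Line Bundles}

Here we combine two known techniques. The first is the restriction of line
bundles from a rational surface to an anticanonical curve (\cite{Loo},
\cite{Har}). It yields a class with the behaviour discovered in \cite{Les},
but with coefficients in a real quadratic field. The second is Cutkosky's use
of split projective bundles to pass from $\RR$-divisors to line bundles
(\cite{Cut}, see also \cite{Nak}, IV.2). We use two surfaces whose nef cones
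force a parameter to be exactly $\sqrt2$, in the same way as a system of
rational matrix inequalities can have a single, irrational solution. Line
bundles are written additively from now on.

\subsection{Ten Points on a Nodal Cubic}

Identify the smooth locus of a nodal plane cubic with the group $\CC^*$, so
that $1$ is a flex. Let $p_1=2,\ p_2=3,\ \dots,\ p_9=23$ be the first nine
prime numbers, and let $T=\CC^*\setminus\{p_1,\dots,p_9\}$. For $t\in T$ put
$p_{10}=t$ and let $R_t$ be the blow-up of $\PP^2$ at $p_1,\dots,p_{10}$. This
is a smooth projective family. The Picard groups of its fibres have the common
basis $H,E_1,\dots,E_{10}$. The strict transform $D$ of the cubic has class
$-K$, and $D^2=-1$.

Restriction to $D$ defines a homomorphism
$$\rho_t:K^\perp\to\Pic^0(D)=\CC^*,\qquad
dH-\sum m_iE_i\ \longmapsto\ \prod p_i^{-m_i}.$$
An element of $K^\perp$ is determined by the $m_i$, and $p_1,\dots,p_9$ are
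multiplicatively independent. So the kernel of $\rho_t$ has rank at most one.

\begin{Def}
We call $t\in T$ \emph{generic} if $\rho_t$ is injective.
\end{Def}

All but countably many $t$ are generic, and so is $t=29$.

\begin{Lem}\label{nef}
Let $y\in K^\perp\otimes\RR$ with $y^2\ge0$ and $y\cdot H>0$. Every
irreducible curve $C\subset R_t$ with $y\cdot C<0$ has $C^2=-2$, and its class
lies in $\ker\rho_t$. In particular, $y$ is nef if $t$ is generic.
\end{Lem}

\begin{proof}
By the Hodge index theorem, $y$ is non-negative on every effective class with
non-negative square. So $C^2<0$. Moreover $C\ne D$, since $y\cdot D=0$. Hence
$K\cdot C\le0$, and adjunction leaves the two possibilities
$(C^2,D\cdot C)=(-1,1)$ and $(-2,0)$. In the first case $(C+D)^2=0$, so
$y\cdot C=y\cdot(C+D)\ge0$, a contradiction. In the second case $C$ is
disjoint from $D$, so $\OO(C)$ is trivial on $D$.
\end{proof}

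Consider the following two classes in $K^\perp$:
$$x=9H-3(E_1+\dots+E_8)-2E_9-E_{10},\qquad\alpha=E_1-E_2 .$$
They satisfy $x^2=4$, $\alpha^2=-2$ and $x\cdot\alpha=0$. Thus
$$P=x+\sqrt2\,\alpha$$
has $P^2=0$ and $P\cdot H=9$, and $P$ is nef on $R_t$ for generic $t$.

The units of $\ZZ[\sqrt2]$ tell us where it stops being nef. For $j\ge1$ write
$(3+2\sqrt2)^j=v_j+u_j\sqrt2$, so that $v_j^2-2u_j^2=1$. Put
$$\delta_j=u_jx+v_j\alpha,\qquad
t_j=\frac{(2/3)^{v_j/u_j}}{(p_1\cdots p_8)^3\,p_9^2}.$$
The $t_j$ are pairwise distinct real numbers between $0$ and $1$, so they lie
in $T$. By construction
$$\delta_j^2=-2,\qquad\rho_{t_j}(\delta_j)=1,\qquad
P\cdot\delta_j=2\sqrt2\,(u_j\sqrt2-v_j)<0 .$$

\begin{Lem}\label{root}
On $R_{t_j}$ the class $\delta_j$ is represented by a smooth rational curve
$C_j$.
\end{Lem}

\begin{proof}
Write $\delta=\delta_j$. As $\delta\cdot H>0$, neither $-\delta$ nor
$K-\delta$ is effective. By Serre duality $H^2(\delta-D)=H^2(\delta)=0$. The
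bundle $\OO(\delta)$ is trivial on $D$, so there is an exact sequence
$$0\to\OO(\delta-D)\to\OO(\delta)\to\OO_D\to0 .$$
It shows that $H^1(\delta)$ surjects onto $H^1(\OO_D)=\CC$. Since
$\chi(\delta)=0$, we get $h^0(\delta)\ge1$.

Because $P\cdot\delta<0$, an effective divisor of class $\delta$ has a
component $C_j$ with $P\cdot C_j<0$. By Lemma \ref{nef} it has square $-2$ and
lies in $\ker\rho_{t_j}$. In particular $K\cdot C_j=0$, so $C_j$ is a smooth
rational curve. The kernel has rank one, so the class of $C_j$ is
$\pm\delta$, and the sign of $P\cdot C_j$ shows that it is $\delta$.
\end{proof}

\subsection{The Construction of the Line Bundle}\label{construction}

Let $R=R_{29}$ and $X_t=R_t\times R$. For a real number $a\in[1,2]$ define
$$D_a=x+a\alpha\ \text{ on }R_t,\qquad M_a=ax+2\alpha\ \text{ on }R,\qquad
L_a=D_a\boxtimes M_a\ \text{ on }X_t .$$
Then $L_1$ and $L_2$ are line bundles, and $L_a=(2-a)L_1+(a-1)L_2$. We record
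the numbers
\begin{equation}\label{numbers}
D_a^2=4-2a^2,\qquad M_a^2=4a^2-8,\qquad M_a\cdot P=4(a-\sqrt2),\qquad
D_a\cdot\delta_j=2v_j(a_j-a),
\end{equation}
where $a_j=2u_j/v_j$ satisfies $1<a_j<\sqrt2$. With Lemmas \ref{nef} and
\ref{root} they give the following facts.
\begin{itemize}
\item[(a)] The class $M_a$ is nef for $a\ge\sqrt2$. It is not pseudoeffective
for $a<\sqrt2$, as it is then negative on the nef class $P$.
\item[(b)] If $t$ is generic, then $D_a$ is nef for $a\le\sqrt2$.
\item[(c)] If $t=t_j$, then $D_a\cdot C_j<0$ for $a>a_j$.
\end{itemize}

Fix $r\ge1$ and consider the projective bundle of one-dimensional quotients
$$\pi:Y_t=\PP\bigl(L_1^{\oplus r}\oplus L_2^{\oplus r}\bigr)\to X_t,\qquad
L=\OO_{Y_t}(1).$$
The $Y_t$ form a smooth projective family of rational varieties of dimension
$2r+3$ over $T$, and $L$ is a line bundle on its total space. For $m\ge1$ the
sheaf $\pi_*(mL)$ is a direct sum of line bundles. Up to multiplicity, its
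summands are the $mL_a$ with $a\in[1,2]\cap\frac1m\ZZ$.

\begin{Lem}\label{psef}
Let $W\subset X_t$ be a smooth subvariety. If $L$ is pseudoeffective on
$\pi^{-1}(W)$, then $L_a|_W$ is pseudoeffective for some $a\in[1,2]$.
\end{Lem}

\begin{proof}
Choose a line bundle $B$ on $X_t$ such that $L+\pi^*B$ is ample. For rational
$\epsilon\in(0,1)$ the class
$L+\epsilon\pi^*B=(1-\epsilon)L+\epsilon(L+\pi^*B)$ is big on $\pi^{-1}(W)$.
So a multiple of it has a non-zero section there. Decomposing the direct
image, we find $a(\epsilon)\in[1,2]$ such that a multiple of
$(L_{a(\epsilon)}+\epsilon B)|_W$ is effective. Take for $a$ an accumulation
point of the $a(\epsilon)$ as $\epsilon\to0$.
\end{proof}

\subsection{Movability}

Let $Z_i=\PP(L_i^{\oplus r})\subset Y_t$ for $i=1,2$. These are disjoint
smooth subvarieties of codimension $r$. We shall use the fact that a
subvariety on which $L$ is not pseudoeffective is contained in $\Bm(L)$.

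\begin{Thm}\label{movable}
Let $r\ge2$. If $t$ is generic, then $L$ is movable on $Y_t$ and
$\Bm(L)=Z_1\cup Z_2$. If $t=t_j$, then $L$ is not movable on $Y_t$, and
$\Bm(L)$ contains the divisor $\pi^{-1}(C_j\times R)$.
\end{Thm}

\begin{proof}
The summand $L_1^{\oplus r}$ gives $r$ sections of $L-\pi^*L_1$ whose common
zero locus is $Z_2$. In the same way $L-\pi^*L_2$ is globally generated
outside $Z_1$. In $N^1(Y_t)_\RR$ we have
\begin{equation}\label{decomposition}
L=\pi^*L_{\sqrt2}+(2-\sqrt2)(L-\pi^*L_1)+(\sqrt2-1)(L-\pi^*L_2).
\end{equation}
Let $t$ be generic. Then $L_{\sqrt2}$ is nef by (a) and (b). So
\eqref{decomposition} shows that $L$ is movable and that
$\Bm(L)\subset Z_1\cup Z_2$. On $Z_i\simeq X_t\times\PP^{r-1}$ the bundle $L$
is $L_i\boxtimes\OO(1)$. Now $M_1$ is not pseudoeffective by (a), and $D_2$ is
not pseudoeffective because $D_2\cdot P=4-4\sqrt2<0$. Hence $L$ is
pseudoeffective neither on $Z_1$ nor on $Z_2$, and $\Bm(L)=Z_1\cup Z_2$.

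Let $t=t_j$ and $W=C_j\times R$. If $L_a|_W$ were pseudoeffective, then
$D_a\cdot C_j\ge0$ and $M_a$ would be pseudoeffective. By (c) and (a) this
means $\sqrt2\le a\le a_j$, which is impossible. By Lemma \ref{psef}, the
bundle $L$ is not pseudoeffective on the prime divisor $\pi^{-1}(W)$. So this
divisor lies in $\Bm(L)$. Finally, a movable class restricts to a
pseudoeffective class on every prime divisor, so $L$ is not movable.
\end{proof}

This proves Theorem 3.

\begin{Rmk}
The nef summand $\pi^*L_{\sqrt2}$ in \eqref{decomposition} is irrational. The
other two summands make the class integral, but they also put $Z_1\cup Z_2$
into its diminished base locus. This is why the construction does not give a
nef line bundle.
\end{Rmk}

\subsection{Partial Vanishing of Cohomology}

Now take $r=1$, so that $Y_t$ is a fivefold. For $q\ge1$ put
$Y'_t=Y_t\times\PP^{q-1}$ and $L'=L\boxtimes\OO(-1)$.

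\begin{Thm}\label{qnef}
If $t$ is generic, then $L'$ is $q$-nef on $Y'_t$. If $t=t_j$, then it is not.
\end{Thm}

\begin{proof}
An ample line bundle on $Y'_t$ has the form $A'=A\boxtimes\OO(l)$, where
$A=eL+\pi^*B$ is ample on $Y_t$. Put $A_a=eL_a+B$. The classes $A_1$ and $A_2$
are the restrictions of $A$ to the sections $Z_1$ and $Z_2$. So $A_a$ is ample
on $X_t$ for all $a\in[1,2]$.

Let $t$ be generic and $k\ge1$. We first show that for every line bundle
$G=e'L+\pi^*B'$ on $Y_t$,
\begin{equation}\label{vanishing}
H^i\bigl(Y_t,G+m(kL+A)\bigr)=0\qquad\text{for }i\ge2\text{ and }m\gg0 .
\end{equation}
For large $m$ the higher direct images under $\pi$ vanish. The direct image is
a sum of line bundles $N_1\boxtimes N_2$ on $R_t\times R$ with classes
$$mkL_a+mA_a+(e'L_a+B'),\qquad a\in[1,2].$$
The term in brackets stays bounded, and the $A_a$ form a compact set of ample
classes. So the following statements hold for all large $m$, uniformly in $a$.
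First, $N_1\cdot H$ and $N_2\cdot H$ are positive, because $D_a\cdot H$ and
$M_a\cdot H$ are. Hence $H^2(N_1)=H^2(N_2)=0$ by Serre duality. Secondly,
$N_1-K$ is ample if $a\le\sqrt2$, by (b), and $N_2-K$ is ample if
$a\ge\sqrt2$, by (a). So by Kodaira's vanishing theorem one of $N_1,N_2$ has
no higher cohomology at all. The K\"unneth formula now gives
\eqref{vanishing}.

By the K\"unneth formula again, $H^i(Y'_t,G'+m(kL'+A'))=0$ for every line
bundle $G'$ on $Y'_t$, all $i>q$ and $m\gg0$. Every coherent sheaf is a
quotient of a direct sum of line bundles. Descending induction on $i$
therefore extends this vanishing to all coherent sheaves. So $kL'+A'$ is
$q$-ample, and $L'$ is $q$-nef.

Now let $t=t_j$, and choose a rational number $a$ with $a_j<a<\sqrt2$. Then
$D_a\cdot C_j<0$ by (c). By (a) the class $M_a$ is not nef, so there is an
irreducible curve $C'\subset R$ with $M_a\cdot C'<0$. Fix $A'$ and take $k>l$
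so large that $kL_a+A_a$ has negative degree on both factors of
$W=C_j\times C'$. For sufficiently divisible $m$, the bundle $m(kL_a+A_a)$ is
a summand of $\pi_*(m(kL+A))$. For large such $m$ it has non-zero $H^2$ on
$W$, by Riemann--Roch on the two curves and the K\"unneth formula. Also
$H^{q-1}(\PP^{q-1},\OO(m(l-k)))\ne0$ for large $m$. Therefore
$$H^{q+1}\bigl(\pi^{-1}(W)\times\PP^{q-1},\ m(kL'+A')\bigr)\ne0$$
for infinitely many $m$. So $kL'+A'$ is not $q$-ample, and $L'$ is not
$q$-nef.
\end{proof}

There are only countably many non-generic parameters, and the $t_j$ are
pairwise distinct. This proves Theorem 4.

\end{document}
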